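\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\zz{\mathbb{Z}}
\newcommand\qq{\mathbb{Q}}
\newcommand\rr{\mathbb{R}}
\newcommand\cc{\mathbb{C}}
\newcommand\hh{\mathbb{H}}
\newcommand\ee{\mathbf{e}}
\newcommand\tb{\underline{\tau}}
\newcommand\ob{\underline{\omega}}
\newcommand\ab{\underline{a}}
\newcommand\alb{\underline{\alpha}}
\newcommand\SL{\mathrm{SL}}
\newcommand\Hom{\mathrm{Hom}_{\zz}}
\newcommand\eps{\varepsilon}
\newcommand\cdual{c^{\vee}}
\newcommand\LV{\mathcal{L}(V)}

\begin{document}

\begin{center}
\large Elementary proofs of the modular and cocycle relations\\
for geometric families of multiple elliptic Gamma functions
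\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract:}\end{center}
We give short, self-contained proofs of the two main results of Morain's first paper on geometric families of multiple elliptic Gamma functions. The modular property for $\SL_n(\zz)$ was deduced there from a formula of Narukawa, whose proof rests on contour integrals for multiple sine functions. We obtain it, Narukawa's formula included, from Liouville's theorem and two rearrangements of the defining product. The cocycle relation for closed cones, originally proved by a double induction, is obtained by expanding two products.

\tableofcontents

\section{Introduction}

The functions studied in this paper generalise the classical product
$$\theta(z,\tau)=\prod_{m\geq 0}\bigl(1-\ee((m+1)\tau-z)\bigr)\bigl(1-\ee(m\tau+z)\bigr),\qquad \ee(z)=\exp(2i\pi z),$$
where $\tau$ lies in the upper half-plane $\hh$. By Jacobi's transformation law, the quotient $\theta(z/\tau,-1/\tau)/\theta(z,\tau)$ is the exponential of a quadratic polynomial in $z$. Felder and Varchenko \cite{FV} found a three-term analogue for the elliptic Gamma function $\Gamma$ of Ruijsenaars \cite{Rui}. Nishizawa \cite{Nis} then placed $\theta=G_0$ and $\Gamma=G_1$ in a sequence of functions $G_r$, and Narukawa \cite{Nar} proved an $n$-term relation for $G_{n-2}$.

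Extending the rank $3$ construction of Felder, Henriques, Rossi and Zhu \cite{FHRZ}, Morain \cite{MorI} attached functions $G_{n-2,a_1,\dots,a_{n-1}}$ and Bernoulli rational functions $B_{n,a_1,\dots,a_n}$ to linear forms $a_j$ on a lattice of rank $n$ (see Definition \ref{defgeom}). The first main result of that paper is the following.

\begin{theorem}[{\cite[Theorem 1]{MorI}}]\label{thmmodular}
Consider an oriented lattice $L$ of rank $n\geq 2$, the space $V=L\otimes\qq$, a class $v\in V/L$, and linearly independent primitive forms $a_1,\dots,a_n\in\Hom(L,\zz)$.
\begin{enumerate}
\item $[\,$Modular property$\,]$ On a dense open set of pairs $(w,x)\in\cc\times\Hom(L,\cc)$,
$$\prod_{j=1}^n G_{n-2,a_1,\dots,\widehat{a_j},\dots,a_n}(v)(w,x)^{(-1)^{j+1}}=\exp\bigl(2i\pi B_{n,a_1,\dots,a_n}(v)(w,x)\bigr).$$
\item $[\,$Equivariance$\,]$ Every $g\in\SL_n(\zz)$ satisfies
\begin{align*}
G_{n-2,g\cdot a_1,\dots,g\cdot a_{n-1}}(g\cdot v)(w,g\cdot x)&=G_{n-2,a_1,\dots,a_{n-1}}(v)(w,x),\\
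B_{n,g\cdot a_1,\dots,g\cdot a_n}(g\cdot v)(w,g\cdot x)&=B_{n,a_1,\dots,a_n}(v)(w,x).
\end{align*}
\end{enumerate}
\end{theorem}

The difficulty of this theorem lies in Narukawa's formula, which is the case where the $a_j$ form a basis of $\Hom(L,\zz)$. That formula is quoted in \cite{MorI}, on which the sequel \cite{MorII} relies in turn. Narukawa represents a multiple sine function by contour integrals, pushes the contours to infinity in two directions, identifies the two sums of residues with $q$-polylogarithms, and finally removes a half-plane condition on the periods. Formulae of this kind have also been approached through Barnes-type zeta functions \cite{Shi} and, for $\theta$ and $\Gamma$, through Mellin transforms \cite{LL}.

We replace this analysis with an induction on $n$ which starts at $n=1$, from the identity $(1-\ee(-z))/(1-\ee(z))=-\ee(-z)$. Let $\Phi$ be the quotient of the two sides of Narukawa's formula. The induction hypothesis makes $\Phi$ periodic. Its possible zeros and poles lie in a single orbit of the periods, so $\Phi$ is a constant $c\neq 0$. The distribution relations give $c^{N^n}=c$ for all $N$, hence $c=1$. No integral, series for $\log G_r$ or computation of multiplicities is needed, and Jacobi's law is proved along the way.

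The closest earlier argument is that of Felder and Varchenko for $n=3$ \cite[Theorem 4.1]{FV}, to which we owe the use of periodicity. They take Jacobi's law as an input and find the constant at a centre of symmetry, where each factor equals $1$. This evaluation is special to odd $n$. Fixing a constant by distribution relations instead is an idea borrowed from the uniqueness proof for Kato's theta function \cite[Proposition 1.3]{Kat}. Together with the remark on orbits, it treats all ranks at once.

The second main result of \cite{MorI} underlies the cocycle property of the functions $B_{n,a_1,\dots,a_n}$. For linear forms $a_j$ on a $\qq$-vector space $V$, let $\cdual(a_0,\dots,a_m)$ be the indicator function of the cone $\{a_0\geq 0,\dots,a_m\geq 0\}$. Let $\LV$ be the span of the indicator functions of closed polyhedral cones containing a line, and let $\delta_0$ be the indicator function of $\{0\}$.

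\begin{theorem}[{\cite[Theorem 2]{MorI}}]\label{thmcones}
Suppose that $\dim V=n\geq 1$ and that the non-zero forms $a_0,\dots,a_n$ span $V^{\vee}$. Write $\eps_j\in\{-1,0,1\}$ for the sign of $(-1)^j\det(a_0,\dots,\widehat{a_j},\dots,a_n)$, and put
$$S=\sum_{j=0}^n\eps_j\,\cdual(a_0,\dots,\widehat{a_j},\dots,a_n).$$
\begin{itemize}
\item[$\mathrm{(i)}$] If the $a_j$ satisfy a linear relation whose coefficients are all positive, then the $\eps_j$ have a common value $\eps$, and $S\equiv\eps\delta_0 \bmod \LV$.
\item[$\mathrm{(ii)}$] If they satisfy a linear relation with coefficients of both signs, zero coefficients being allowed, then $S\equiv 0\bmod\LV$.
\end{itemize}
\end{theorem}

The original proof distinguishes three cases. The first is settled by expanding a product, the second by a double induction, and the third by a further induction. We show that in every case $S$ is congruent to a difference of two products whose values can be read off. This difference is, up to a common factor, the circuit relation of Varchenko and Gelfand \cite{VG} for Heaviside functions on the chambers of an arrangement (see also \cite{Dor}). What we add is to evaluate it on the walls as well and to reduce it modulo $\LV$. Neither the dual relation \cite[Theorem 1.1]{CDG} nor the duality of the algebra of cones (see \cite[\S1]{Xu}) is used.

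Section \ref{secmodular} contains the definitions and the proof of Theorem \ref{thmmodular}. Section \ref{seccones}, which is independent of it, contains the proof of Theorem \ref{thmcones}. We do not revisit the application to partial zeta values given in \cite{MorI}. Throughout, $[A]$ is $1$ if the statement $A$ holds and $0$ otherwise, and $\tb^{-}(k)$ is the tuple $\tb$ with its $k$-th entry removed.

\section{Multiple elliptic Gamma functions and their geometric families}\label{secmodular}

\subsection{The ordinary $G_r$ functions}

\subsubsection{Definitions}

For $\tb=(\tau_1,\dots,\tau_d)\in\hh^d$, Nishizawa's function is
\begin{equation}\label{defG}
G_{d-1}(z,\tb)=\prod_{m\in\zz_{\geq 1}^d}\bigl(1-\ee(-z+m\cdot\tb)\bigr)\prod_{m\in\zz_{\geq 0}^d}\bigl(1-\ee(z+m\cdot\tb)\bigr)^{(-1)^{d-1}}.
\end{equation}
It is extended to $\tb\in(\cc-\rr)^d$ by the rule
\begin{equation}\label{flip}
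G_{d-1}(z,\tau_1,\dots,-\tau_k,\dots,\tau_d)=G_{d-1}(z+\tau_k,\tb)^{-1}.
\end{equation}
To handle all signs of the $\Im\tau_k$ together, we write the multiple $q$-shifted factorial of \cite{Nis,Nar} as a product over the whole of $\zz^d$:
$$P(z,\tb)=\prod_{m\in\zz^d}\bigl(1-\ee(z+m\cdot\tb)\bigr)^{s_{\tb}(m)},\qquad s_{\tb}(y)=\prod_{k=1}^d\bigl([y_k\geq 0]-[\Im\tau_k<0]\bigr)\quad(y\in\rr^d).$$
When $s_{\tb}(m)\neq 0$ we have $\Im(m\cdot\tb)=\sum_k|m_k\Im\tau_k|$, so the product converges absolutely and locally uniformly. Thus $P$ is meromorphic and $1$-periodic in $z$, and it is finite and non-zero for $z\notin\zz+\sum_k\zz\tau_k$. We have
\begin{equation}\label{GP}
G_{d-1}(z,\tb)=\left(\frac{P(-z,-\tb)}{P(z,\tb)}\right)^{(-1)^d}.
\end{equation}
Indeed, this is \eqref{defG} for $\tb\in\hh^d$, and the substitution $m_k\mapsto -1-m_k$ shows that $P(z,\tb)$ and $P(-z,-\tb)$ both obey the rule \eqref{flip}. In particular,
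\begin{equation}\label{inversion}
G_{d-1}(-z,-\tb)=G_{d-1}(z,\tb)^{-1}.
\end{equation}
For $d=0$ we have $P(z)=1-\ee(z)$, and we take \eqref{GP} as a definition: $G_{-1}(z)=-\ee(-z)$.

For $\ob\in(\cc-\{0\})^n$, let $b_n(z,\ob)$ be the constant term of the Laurent expansion at $t=0$ of
$$H(z,t)=\frac{e^{zt}}{\prod_{j=1}^n(e^{\omega_jt}-1)}.$$
It is a polynomial in $z$, equal to $B_{n,n}(z,\ob)/n!$ in the notation of \cite{Nar,MorI}. For instance $b_1(z,\omega)=z/\omega-1/2$.

\subsubsection{Difference and distribution relations}

The following identities are known (see \cite{Nis}, \cite{Nar} and \cite[Proposition 4]{MorI} for the first three).

\begin{lemma}\label{lemrelations}
For every index $k$,
\begin{equation}\label{difference}
\begin{aligned}
G_{d-1}(z+\tau_k,\tb)&=G_{d-2}(z,\tb^{-}(k))\,G_{d-1}(z,\tb),\\
b_n(z+\omega_k,\ob)&=b_{n-1}(z,\ob^{-}(k))+b_n(z,\ob).
\end{aligned}
\end{equation}
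For every integer $N\geq 1$, with $I=\{0,\dots,N-1\}$,
\begin{equation}\label{distribution}
\begin{aligned}
\prod_{(l_0,l)\in I\times I^d}G_{d-1}\Bigl(z+\frac{l_0+l\cdot\tb}{N},\tb\Bigr)&=G_{d-1}(Nz,\tb),\\
\sum_{l\in I^n}b_n\Bigl(z+\frac{l\cdot\ob}{N},\ob\Bigr)&=b_n(Nz,\ob).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Shifting $m_k$ by $1$ and using $[m_k\geq 0]=[m_k=0]+[m_k-1\geq 0]$ gives
$$P(z,\tb)=P(z,\tb^{-}(k))\,P(z+\tau_k,\tb).$$
Since $\prod_{l_0\in I}(1-\ee(y+l_0/N))=1-\ee(Ny)$ and $s_{\tb}(m)=s_{\tb}(Nm+l)$ for $l\in I^d$, we also have
$$\prod_{l_0,l}P\Bigl(z+\frac{l_0+l\cdot\tb}{N},\tb\Bigr)=\prod_{l,m}\bigl(1-\ee(Nz+(Nm+l)\cdot\tb)\bigr)^{s_{\tb}(Nm+l)}=P(Nz,\tb).$$
Here $l_0$ only matters modulo $N$, so it may be replaced by $-l_0$. Applying these two identities to $(z,\tb)$ and to $(-z,-\tb)$ in \eqref{GP} proves the claims on $G_{d-1}$.

The claims on $b_n$ follow by taking constant terms in
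$$H(z+\omega_k,t)-H(z,t)=(e^{\omega_kt}-1)H(z,t),\qquad \sum_{l\in I^n}H\Bigl(z+\frac{l\cdot\ob}{N},t\Bigr)=H\Bigl(Nz,\frac tN\Bigr),$$
where the last equality comes from summing $n$ finite geometric series.
\end{proof}

\subsubsection{The modular property}

We can now give the new proof of Narukawa's formula \cite[Theorem 7]{Nar}.

\begin{proposition}\label{propmodular}
Let $n\geq 1$ and let $\omega_1,\dots,\omega_n$ be non-zero complex numbers with $\omega_j/\omega_k\notin\rr$ for $j\neq k$. Then the meromorphic function of $z$
$$\Phi(z,\ob)=\ee\bigl(b_n(z,\ob)\bigr)\prod_{j=1}^nG_{n-2}\Bigl(\frac{z}{\omega_j},\frac{\ob^{-}(j)}{\omega_j}\Bigr)$$
is identically $1$.
\end{proposition}

\begin{proof}
For $n=1$ we have $\Phi=-\ee(z/\omega_1-1/2)\,\ee(-z/\omega_1)=1$. Let $n\geq 2$ and assume the result for $n-1$.

Replace $z$ by $z+\omega_k$. The factor of index $j=k$ is unchanged, by $1$-periodicity. Applying \eqref{difference} to the other factors, and then the induction hypothesis, we get
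$$\Phi(z+\omega_k,\ob)=\Phi(z,\ob^{-}(k))\,\Phi(z,\ob)=\Phi(z,\ob).$$
So $\Phi$ is invariant under the countable group $M=\sum_k\zz\omega_k$, and it therefore has the same order at all points of $M$. Outside $M$, each of its factors is finite and non-zero. Hence $\Phi$ or $1/\Phi$ is entire. As the periods $\omega_1,\omega_2$ are independent over $\rr$, Liouville's theorem shows that $\Phi$ is a constant $c\neq 0$.

Now apply \eqref{distribution} to every factor of $\Phi$, with $l_j$ in the role of $l_0$ in the factor of index $j$. For all $N\geq 1$ this gives
$$\prod_{l\in I^n}\Phi\Bigl(z+\frac{l\cdot\ob}{N},\ob\Bigr)=\Phi(Nz,\ob),\qquad\text{that is,}\qquad c^{N^n}=c.$$
Taking $N=2$ shows that $c$ is a root of unity. Taking for $N$ its order shows that $c=1$.
\end{proof}

\subsection{The geometric functions $G_{n-2,\ab}$ and $B_{n,\ab}$}

The passage from Proposition \ref{propmodular} to Theorem \ref{thmmodular} is formal, and here we follow \cite{FHRZ,MorI}. Fix an oriented basis of $L$. It defines an action of $\SL_n(\zz)$ on $L$ and $V$, and determinants of linear forms are taken in the dual basis. A form $x\in\Hom(L,\cc)$ is extended linearly to $V$, and $g\cdot x=x\circ g^{-1}$.

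Let $\ab=(a_1,\dots,a_d)$ be linearly independent primitive forms in $\Hom(L,\zz)$. A \emph{positive dual family} is a tuple $\alb\in L^d$ with $a_k(\alpha_k)>0$ and $a_j(\alpha_k)=0$ for $j\neq k$. One is obtained by solving over $\qq$ and clearing denominators. Put
$$F(\ab,\alb,v)=\{\delta\in v+L \mid 0\leq a_k(\delta)<a_k(\alpha_k)\text{ for all }k\}.$$
Every $u\in v+L$ has a unique decomposition
\begin{equation}\label{euclid}
u=\delta+m_1\alpha_1+\dots+m_d\alpha_d,\qquad \delta\in F(\ab,\alb,v),\quad m\in\zz^d,
\end{equation}
given by $m_k=\lfloor a_k(u)/a_k(\alpha_k)\rfloor$.

\begin{definition}[{\cite[Proposition 7 and Definition 8]{MorI}}]\label{defgeom}
If $d=n-1$, let $\gamma\in L$ be the primitive vector such that $a\mapsto\det(a_1,\dots,a_{n-1},a)$ is a positive multiple of $a\mapsto a(\gamma)$. With $z_u=(w+x(u))/x(\gamma)$ and $\tb=x(\alb)/x(\gamma)$, set
$$G_{n-2,\ab}(v)(w,x)=\prod_{\delta\in F(\ab,\alb,v)/\zz\gamma}G_{n-2}(z_\delta,\tb).$$
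If $d=n$, take the $\alpha_k$ primitive, which determines them. With $\epsilon$ the sign of $(-1)^n\det(\ab)$, set
$$B_{n,\ab}(v)(w,x)=\epsilon\sum_{\delta\in F(\ab,\alb,v)}b_n\bigl(w+x(\delta),x(\alb)\bigr).$$
\end{definition}

By \eqref{euclid}, each index set represents $v+L$ modulo a sublattice of rank $n$, so it is finite. The function $G_{n-2,\ab}(v)$ is meromorphic on the set where $x(\gamma)\neq0$ and no $\tau_k$ is real, and it is finite and non-zero on a dense open set. It does not depend on $\alb$. Indeed, in \eqref{euclid} we have $z_u=z_\delta+m\cdot\tb$ and $[m_k\geq 0]=[a_k(u)\geq 0]$, so
$$\prod_{\delta\in F(\ab,\alb,v)/\zz\gamma}P(\pm z_\delta,\pm\tb)=\prod_{u\in(v+L)/\zz\gamma}\bigl(1-\ee(\pm z_u)\bigr)^{s_{\pm\tb}(\ab(u))}.$$
The right-hand side involves $\alb$ only through the signs of the $\Im\tau_k$. Another choice replaces $\alpha_k$ by $p\alpha_k+q\gamma$ with $p,q\in\qq$ and $p>0$, hence $\tau_k$ by $p\tau_k+q$, and these signs are unchanged.

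\begin{proof}[Proof of Theorem \ref{thmmodular}]
1. Let $\alb$ and $\epsilon$ be attached to $\ab=(a_1,\dots,a_n)$ as in Definition \ref{defgeom}, and put $F=F(\ab,\alb,v)$ and $\ob=x(\alb)$. We work on the dense open set where $\ob$ satisfies the hypothesis of Proposition \ref{propmodular} and the finitely many factors below are finite and non-zero.

The tuple $\alb^{-}(j)$ is a positive dual family to $\ab^{-}(j)$. By \eqref{euclid}, $F$ is a set of representatives for $F(\ab^{-}(j),\alb^{-}(j),v)/\zz\alpha_j$. Since $\det(\ab^{-}(j),a_j)=(-1)^{n-j}\det(\ab)$, the vector $\gamma$ attached to $\ab^{-}(j)$ is $(-1)^j\epsilon\alpha_j$. Therefore, by \eqref{inversion},
$$G_{n-2,\ab^{-}(j)}(v)(w,x)^{(-1)^{j+1}}=\prod_{\delta\in F}G_{n-2}\Bigl(\frac{w+x(\delta)}{\omega_j},\frac{\ob^{-}(j)}{\omega_j}\Bigr)^{-\epsilon}.$$
By Proposition \ref{propmodular}, the product of these expressions over $j$ is
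$$\prod_{\delta\in F}\ee\bigl(\epsilon\, b_n(w+x(\delta),\ob)\bigr)=\ee\bigl(B_{n,\ab}(v)(w,x)\bigr).$$

2. The element $g$ preserves $L$, determinants, and the pairing between forms and vectors. So if $\alb,\gamma,F,\epsilon$ are data for $(\ab,v)$ in Definition \ref{defgeom}, then $g\cdot\alb,\ g\cdot\gamma,\ g\cdot F,\ \epsilon$ are data for $(g\cdot\ab,g\cdot v)$. As $(g\cdot x)(g\cdot u)=x(u)$ for all $u\in V$, the defining products and sums agree term by term.
\end{proof}

\section{The cocycle relation for closed cones}\label{seccones}

We keep the notation of Theorem \ref{thmcones} and put $X_j=\cdual(a_j)$, so that $S=\sum_j\eps_j\prod_{k\neq j}X_k$. Any $n-1$ or fewer linear forms on $V$ vanish on a common line. Hence every product of at most $n-1$ of the $X_j$, including the empty product, lies in $\LV$.

\begin{proof}[Proof of Theorem \ref{thmcones}]
Put $\mu_j=(-1)^j\det(a_0,\dots,\widehat{a_j},\dots,a_n)$, a number of sign $\eps_j$. Cramer's rule gives $\sum_j\mu_ja_j=0$. As the $a_j$ span $V^{\vee}$, this relation is non-trivial and every relation is a multiple of it. So in case (i) the $\eps_j$ have a common value $\eps=\pm1$, and in case (ii) both $+1$ and $-1$ occur among them.

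For $\eta=\pm1$, expand the product
$$f_\eta=\prod_{j=0}^n\bigl(X_j-[\eps_j=-\eta]\bigr)\equiv\prod_{j=0}^nX_j-\sum_{j\,:\,\eps_j=-\eta}\ \prod_{k\neq j}X_k \mod\LV.$$
Subtracting gives
$$S\equiv f_{+1}-f_{-1}\mod\LV.$$
Suppose that $f_\eta(u)\neq 0$ for some $u\in V$. Then $a_j(u)<0$ when $\eps_j=-\eta$, and $a_j(u)\geq 0$ otherwise. Thus every term of the vanishing sum $\sum_j\eta\mu_ja_j(u)$ is non-negative, and the terms with $\eps_j=-\eta$ are positive. It follows that $f_\eta=0$ whenever $-\eta$ occurs among the $\eps_j$. This proves (ii).

In case (i) we get $f_{-\eps}=0$, so $S\equiv\eps f_\eps$ with $f_\eps=\prod_jX_j$. If $f_\eps(u)\neq0$, the same sum forces $a_j(u)=0$ for all $j$, so $u=0$. Since $f_\eps(0)=1$, we conclude that $f_\eps=\delta_0$.
\end{proof}

\end{document}
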